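\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Online Algorithms for Fractional Matchings with Edge Arrivals in Graphs of Every Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best competitive ratio $c_d$ for online fractional matchings with edge arrivals in graphs of maximum degree $d$. Pashkovich and Snow proved that $c_3=4/(9-\sqrt5)$. For large $d$, the quantity $c_d-1/2$ was only known to lie between $2^{-O(d)}$ and $O(1/d)$. We give an optimal algorithm for every $d$, and we characterize $c_d$ exactly by a linear program that can be solved to any accuracy in polynomial time. From this characterization we derive
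\[
c_d=\frac12+\frac{\pi^2}{8d^2}+O(d^{-3})
\qquad\text{and}\qquad
\frac59\le c_4<0.5562 .
\]
We also answer two questions of Pashkovich and Snow. Bipartite and general graphs have the same ratio for every $d$, and four is the smallest maximum degree at which vertex arrivals allow a better ratio than edge arrivals.
\end{abstract}

\section{Introduction}

In the edge arrival model, an adversary reveals the edges of a simple graph $G$ one at a time. An online algorithm gives each edge $e$ a permanent value $y_e\ge0$ when it arrives, and the values at any vertex may sum to at most one. The algorithm has \emph{guarantee}, or competitive ratio, $c$ if on every input the expected value of $\sum_e y_e$ is at least $c\,\nu(G)$. Here $\nu(G)$ is the cardinality of a maximum matching.

The greedy algorithm has guarantee $1/2$, and no larger constant is possible in general~\cite{GKMSW}. One can do better when the degrees are bounded. For $d\ge2$, let $c_d$ be the supremum of the guarantees achievable on graphs of maximum degree at most $d$, where $d$ is known to the algorithm. Two values were known: $c_2=2/3$ by Buchbinder, Segev, and Tkach~\cite{BST}, and $c_3=4/(9-\sqrt5)$ by the algorithm of Pashkovich and Snow~\cite{PS} and the upper bound of~\cite{BST}. For $d\ge4$, the best bounds that we are aware of are
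\begin{equation}\label{eq:old}
\frac12+\frac1{2^{d+1}-2}\ \le\ c_d\ \le\ \min\Big\{\frac47,\ \frac12+\frac1{2d+2}\Big\}.
\end{equation}
The lower bound is from~\cite{BST}, and the two upper bounds are from~\cite{BGPZ} and~\cite{GKMSW}, respectively.

\subsection{Our Results}

Our first result gives an optimal algorithm for every maximum degree. In Section~\ref{sec:cert} we define a number $b_d$ as the optimum of a linear program whose unknowns are $d$ functions of one real variable.

\begin{theorem}\label{thm:exact}
For every $d\ge2$ we have $c_d=1/(1+b_d)$. This guarantee is achieved by a deterministic algorithm that stores only the degree and two more numbers at each vertex. No algorithm has a larger guarantee, even on bipartite graphs. The value $c_d$ can be computed within $\varepsilon$ in time polynomial in $d$ and $1/\varepsilon$.
\end{theorem}

Our second result shows that neither side of~\eqref{eq:old} has the correct order of magnitude. It determines this order and the leading constant.

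\begin{theorem}\label{thm:asym}
For every $d\ge2$ we have
\[
\frac12+\frac{\pi^2}{8(d+9)^2}\ \le\ c_d\ \le\ \frac12+\frac{\pi^2}{8(d-1)^2}.
\]
\end{theorem}

Our third result concerns the first open case, in which~\eqref{eq:old} gives $0.533<c_4<0.572$. In the \emph{vertex arrival} model, each vertex arrives together with all its edges to earlier vertices. For $d\le3$ the two models have the same best guarantee~\cite{BST,PS}, and~\cite{PS} asks for the smallest $d$ at which they differ. The answer is four.

\begin{theorem}\label{thm:four}
We have $5/9\le c_4<0.5562$. In the vertex arrival model, the guarantee $33/59>0.5593$ is achievable on graphs of maximum degree four.
\end{theorem}

Our upper bounds also hold for randomized integral algorithms, since the probabilities of selecting the edges form an online fractional matching. We do not obtain a closed form for $c_d$ when $d\ge4$.

\subsection{Related Work}

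For fractional matchings with vertex arrivals and no degree bound, Wang and Wong~\cite{WW} gave a primal-dual algorithm with guarantee about $0.526$, and Tang~\cite{Tang} proved that it is optimal. For edge arrivals, Wajc~\cite{Wajc} showed that the best guarantee on graphs with $N$ vertices is $1/2+\Theta(1/N)$. Thus the construction of Gamlath et al.~\cite{GKMSW} has the right order in terms of the number of vertices, while Theorem~\ref{thm:asym} shows that it does not in terms of the degree. Bosek, Gutowski, Putra, and Zych-Pawlewicz~\cite{BGPZ} proved that the best guarantee on forests is $4/7$. Their hard instances have maximum degree four and improve the bound $c_4\le0.58884$ of~\cite{PS}.

\subsection{Our Techniques}

Like the algorithms in~\cite{WW,BST,PS,BGPZ}, ours pays for a fractional vertex cover with the values of the arriving edges. As in~\cite{BGPZ}, the cover value of a vertex is governed by a convex function of its load. We let this function depend on the current degree of the vertex. The main observation is that, after passing to convex conjugates, the conditions for such an algorithm to work become linear inequalities.

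Each of these inequalities can also be read as a random move of the adversary. If the inequalities have no solution, then Farkas' lemma tells the adversary how often to play each move. Duality was used to analyze particular hard instances in~\cite{GKMSW}; here it produces the instance. Our adversary hides which vertices will receive a pendant edge, an idea that Tang and Zhang~\cite{TZ} used for online vertex cover, building on the blueprints of Assadi, Jiang, and Xiang~\cite{AJX}.

\section{Our Algorithm}\label{sec:alg}

Throughout, $n:=d-1$ and $z^+:=\max\{z,0\}$.

\subsection{Certificates}\label{sec:cert}

A \emph{certificate of value} $b\ge0$ is a sequence of functions $H_0,\dots,H_n:[0,1]\to\mathbb R$ with the following properties.
\begin{enumerate}
\item[(C1)] $0\le H_k(w)\le bw$ for all $k$ and $w$.
\item[(C2)] $H_j(p)\le tH_k(p/t)$ for all $j\le k$, $0<t\le1$ and $0\le p\le t$.
\item[(C3)] For all $j,k<n$, all $p,q\ge0$ with $p+q=1$, and all $t$ with $\max\{p,q\}\le t\le1$,
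\[
H_j(p)+H_k(q)+1-t\le tH_{j+1}(p/t)+tH_{k+1}(q/t).
\]
\end{enumerate}
Let $b_d$ be the least value of a certificate. Section~\ref{sec:lower} gives a certificate of value less than $1$, and the least value is attained by Tychonoff's theorem. Note that (C2) implies $H_0\le\dots\le H_n$. With $w=p/t$ and $w'=q/t$, property (C3) says that for all $w,w'\in[0,1]$ with $r:=w+w'\ge1$,
\begin{equation}\label{eq:C3}
rH_j(w/r)+rH_k(w'/r)+r-1\le H_{j+1}(w)+H_{k+1}(w').
\end{equation}

\subsection{Algorithm Definition and Main Properties}

Fix a certificate of value $b$. For $L\ge0$ define
\begin{equation}\label{eq:X}
X_k(L):=\sup_{w\in[0,1]}\big(wL-H_k(w)\big)\quad(0\le k\le n),\qquad X_d(L):=0 .
\end{equation}
These functions are convex, nondecreasing and $1$-Lipschitz, and they vanish at $0$. We have $X_0\ge\dots\ge X_d$, and $X_k(L)\ge L-b$ for $k\le n$.

\medskip\noindent\textbf{Algorithm 1.} Each vertex $u$ has a load $L_u$ and a cover value $x_u$, both initially zero. Suppose that $e=uv$ arrives, and that $u$ and $v$ had degrees $j$ and $k$ before the arrival.
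\begin{enumerate}
\item Let $\delta:=(1-x_u-x_v)^+$. Set $y_e:=\delta/(1+b)$, and increase $L_u$ and $L_v$ by $\delta$.
\item If $\delta>0$, set $x_u\gets\max\{x_u,X_{j+1}(L_u)\}$ and then $x_v\gets1-x_u$.
\end{enumerate}

\begin{lemma}[Main Properties]\label{lem:main}
On graphs of maximum degree $d$, the following properties hold at all times.
\begin{enumerate}
\item[(P1)] $\sum_u x_u=(1+b)\sum_e y_e$.
\item[(P2)] No cover value has decreased, and $x_u+x_v\ge1$ for every edge $uv$.
\item[(P3)] $x_u\ge X_{\deg(u)}(L_u)$ for every vertex $u$.
\item[(P4)] $L_u\le1+b$ for every vertex $u$.
\end{enumerate}
Consequently, Algorithm~1 has guarantee $1/(1+b)$.
\end{lemma}

\begin{proof}
We use induction on the arrivals. If $\delta=0$, only two degrees change, and (P3) is preserved because $X_k$ is nonincreasing in $k$. Let $\delta>0$. Write $(L,x)$ and $(L',x')$ for the old values at $u$ and $v$. Property (P1) is clear. Since $j\le n$, property (P3) gives $L+\delta\le L+1-x\le1+b$. The same holds at $v$, which proves (P4). Next,
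\[
X_{j+1}(L+\delta)\le X_j(L)+\delta\le x+\delta=1-x',
\]
so $x_v$ does not decrease. This proves (P2).

Property (P3) holds at $u$ by construction. It holds at $v$ if $k=n$. It also holds at $v$ if $x_u$ is unchanged, because then $x_v=x'+\delta\ge X_{k+1}(L'+\delta)$. In the remaining case $j,k<n$, and we need $X_{j+1}(L+\delta)+X_{k+1}(L'+\delta)\le1$. By~\eqref{eq:X}, this means that for all $w,w'\in[0,1]$ and $r=w+w'$,
\[
wL+w'L'+r\delta-H_{j+1}(w)-H_{k+1}(w')\le1 .
\]
If $r\le1$, then the left side is at most $x+x'+\delta=1$ by (P3). If $r>1$, then (P3) gives $wL\le rx+rH_j(w/r)$ and $w'L'\le rx'+rH_k(w'/r)$. So the left side is at most
\[
r+rH_j(w/r)+rH_k(w'/r)-H_{j+1}(w)-H_{k+1}(w'),
\]
which is at most $1$ by~\eqref{eq:C3}.

Finally, the values $y_e$ at a vertex $u$ sum to $L_u/(1+b)\le1$. By (P1) and (P2) we have $(1+b)\sum_e y_e\ge\nu(G)$.
\end{proof}

\subsection{Computing Certificates}

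The next lemma builds a certificate from sets of pairs $(L,x)$.

\begin{lemma}\label{lem:states}
Let $(0,0)\in S_0\subseteq\dots\subseteq S_n\subseteq[0,\infty)^2$, and suppose that $L-x\le b$ for all $(L,x)\in S_n$. Put $H_k(w):=\sup_{(L,x)\in S_k}(wL-x)$, and define $X_k$ by~\eqref{eq:X}. Suppose that
\begin{equation}\label{eq:check}
X_{j+1}(L+\delta)+X_{k+1}(L'+\delta)\le1
\end{equation}
whenever $j,k<n$, $(L,x)\in S_j$, $(L',x')\in S_k$ and $\delta:=1-x-x'>0$. Then $H_0,\dots,H_n$ is a certificate of value $b$.
\end{lemma}

\begin{proof}
Property (C1) follows from $wL-x\le w(L-x)$, and (C2) follows from $pL-x\le t\big((p/t)L-x\big)$. The left side of~\eqref{eq:C3} is the supremum, over $S_j\times S_k$, of
\[
(wL-x)+(w'L'-x')+(r-1)\delta\ =\ w(L+\delta)+w'(L'+\delta)-1 .
\]
If $\delta\le0$, the first expression is at most $H_{j+1}(w)+H_{k+1}(w')$. If $\delta>0$, the second one is, by~\eqref{eq:X} and~\eqref{eq:check}.
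\end{proof}

\begin{proposition}\label{prop:compute}
For every integer $N\ge1$, a certificate of value at most $b_d+2n/N$ can be found by solving a linear program with $O(dN)$ variables and $O(d^2N^2)$ constraints.
\end{proposition}

\begin{proof}
Consider certificates whose functions are convex and are linear between consecutive multiples of $1/N$. The variables are $b$ and the values at these grid points. Convexity, (C1), and $H_k\le H_{k+1}$ are linear conditions on the variables, and together they imply (C2). The left side of~\eqref{eq:C3} is convex in $(w,w')$, and the right side is affine on each grid square. The region $w+w'\ge1$ is a union of grid squares and triangles whose corners are grid points. Hence it suffices to impose~\eqref{eq:C3} at grid points.

It remains to bound the optimum. Run Algorithm~1 with a certificate of value $b_d$. Let $S_k$ consist of all pairs $(L_u,x_u)$ that occur, on some input, at a vertex of degree at most $k$. Any two such pairs with $j,k<n$ can be joined by the next edge, by taking a disjoint union of inputs. If $\delta>0$, the resulting pairs lie in $S_{j+1}$ and $S_{k+1}$, and their cover values sum to $1$. Therefore Lemma~\ref{lem:states} applies. It gives a certificate $H$ of value $b_d$ whose functions are convex and, by (P4), $2$-Lipschitz.

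The linear interpolation $\widetilde H_k$ of $H_k$ on the grid satisfies $H_k\le\widetilde H_k\le H_k+1/N$. Adding $2kw/N$ to the $k$-th function creates a slack of $2/N$ in (C3). So the functions $\widetilde H_k(w)+2kw/N$ form a feasible solution of value $b_d+2n/N$.
\end{proof}

\section{Upper Bound for Every Maximum Degree}\label{sec:hard}

\begin{lemma}\label{lem:hard}
Let $b\ge0$. If there is no certificate of value $b$, then every algorithm for graphs of maximum degree $d$ has guarantee less than $1/(1+b)$.
\end{lemma}

\begin{proof}
Property (C1) defines a compact set in the product topology, and each inequality in (C2) and (C3) defines a closed set. Hence finitely many of these inequalities already contradict (C1). Call the pairs $(k,w)$ for which $H_k(w)$ occurs in them \emph{labels}. Adding $H_k(w)\le bw$ for every label, we get a finite system of linear inequalities with no nonnegative solution.

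\emph{Moves.} We turn each inequality of this system into a move of the adversary. Every vertex has a weight in $[0,1]$. A vertex with label $(k,w)$ has weight $w$ and degree at most $k$. A \emph{retired} vertex has no label and is never used again.
\begin{itemize}
\item The move for $H_k(w)\le bw$ takes a vertex with label $(k,w)$. With probability $w$, its weight becomes $1$, and then an edge from it to a new vertex of weight $0$ is revealed and marked. Otherwise its weight becomes $0$. The vertices involved are retired.
\item The move for (C2) takes a vertex with label $(j,p)$. With probability $t$, the label becomes $(k,p/t)$. Otherwise the vertex gets weight $0$ and is retired.
\item The move for (C3) takes two nonadjacent vertices with labels $(j,p)$ and $(k,q)$, and reveals the edge between them. Then one coin is tossed. With probability $t$, the labels become $(j+1,p/t)$ and $(k+1,q/t)$. Otherwise the edge is marked, and both vertices get weight $0$ and are retired.
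\end{itemize}
All coins are independent. The degrees never exceed $n+1=d$, and the marked edges form a matching. The weight of every vertex is a martingale. When an edge arrives, the weights of its endpoints sum to $1$.

By Farkas' lemma there are multipliers $\mu_m\ge0$, one for each move $m$, with two properties. First, if each move is played at rate $\mu_m$, then every label is consumed at least at the expected rate at which it is produced. Second, $R>bW$, where
\[
R:=\sum_{m\text{ from (C3)}}\mu_m(1-t_m),\qquad W:=\sum_{m\text{ from (C1)}}\mu_mw_m ,
\]
and $t_m$, $w_m$ are the parameters of the move.

\emph{The instance.} Let $N$ be large. There are $N$ rounds, and in each round every move $m$ is played $\lceil N\mu_m\rceil$ times, on disjoint sets of vertices. We use the labelled vertices left by the previous round. If there are too few with some label, we create isolated vertices with that label. If there are too many, we \emph{abandon} the surplus, which means that we retire these vertices with their current weights. After the last round we abandon all labelled vertices.

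For a move from (C3) with $\mu_m>0$, we have to pair up two disjoint sets of $\lceil N\mu_m\rceil\ge2d$ vertices using only nonadjacent pairs. This is possible by Hall's theorem, since each vertex is nonadjacent to at least half of the other set.

The number of copies of a label produced in a round has variance $O(N)$, and its mean exceeds the demand of the next round by at most $O(1)$. So the expected number of abandoned vertices is $O(\sqrt N)$ between two rounds and $O(N^{3/2})$ in total.

\emph{The bound.} The random input does not depend on the algorithm, and the marked edges give $\E[\nu(G)]\ge N^2(R+W)$. Let $\omega_u$ be the final weight of $u$. The value $y_e$ is fixed when $e=uv$ arrives, and at that time the conditional expectation of $\omega_u+\omega_v$ is $1$. Therefore
\[
\E\sum_e y_e=\E\sum_{e=uv}y_e(\omega_u+\omega_v)\le\E\sum_u\omega_u\le N^2W+O(N^{3/2}).
\]
Letting $N\to\infty$ shows that the guarantee is at most $W/(R+W)<1/(1+b)$.
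\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemmas~\ref{lem:main} and~\ref{lem:hard} give $c_d=1/(1+b_d)$, and Proposition~\ref{prop:compute} gives the running time. For bipartite graphs we use the standard double cover. Suppose that an algorithm has guarantee $c$ on bipartite graphs of maximum degree $d$. When an edge $uv$ of a general graph $G$ arrives, give this algorithm the edges $(u,0)(v,1)$ and $(u,1)(v,0)$, and assign to $uv$ the average of their values. The result is a fractional matching in $G$. The double cover has the same maximum degree as $G$ and has a matching of size $2\nu(G)$. So the new algorithm has guarantee $c$, and $c\le c_d$.
\end{proof}

\section{Explicit Bounds for Every Maximum Degree}

In this section we prove Theorem~\ref{thm:asym}. Write $H_k(w)=wU_k(w)$ for $w>0$. Properties (C1) and (C2) say that $H_k(0)=0$, that $0\le U_k\le b$, and that $U_k(w)$ is nondecreasing in both $k$ and $w$. Property (C3) follows from (C2) when $pq=0$. Otherwise it reads
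\begin{equation}\label{eq:U}
1-t\le p\big[U_{j+1}(p/t)-U_j(p)\big]+q\big[U_{k+1}(q/t)-U_k(q)\big].
\end{equation}
Both bounds use a parameter $a>0$, chosen separately for each, and the quadratic $Q(w):=(2w-1)^2+a^2$. Put $K:=1+a^2$. For $p+q=1$ and every $r$ we have
\begin{equation}\label{eq:Q}
Q(p)=Q(q)=K-4pq,\qquad qQ(rp)+pQ(rq)=Q(p)+4pq(r-1)^2 .
\end{equation}

\subsection{An Explicit Certificate}\label{sec:lower}

Let $a:=\pi/(2(d+8))$. Let $\Phi$ be the distribution function of the probability density
\[
\phi(w):=C\,\frac{w(3w-1)}{Q(w)^2}\qquad\text{on }[1/3,2/3],
\]
where $C$ is the normalizing constant. Define
\[
U_k(w):=\frac{Ck}2+\int_0^w\frac{\Phi(v)}{v^2}\,dv,\qquad b:=U_n(1).
\]

\begin{lemma}\label{lem:explicit}
The functions $H_k(w)=wU_k(w)$ form a certificate of value $b$.
\end{lemma}

\begin{proof}
Only~\eqref{eq:U} needs a proof. Assume $p\ge q$. The substitution $v=p/\theta$ gives $p\int_p^{p/t}\Phi(v)v^{-2}dv=\int_t^1\Phi(p/\theta)\,d\theta$, and similarly for $q$. So it suffices to show that
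\[
\int_0^1 g(\theta)^+\,d\theta\le\frac C2,\qquad\text{where }g(\theta):=1-\Phi(p/\theta)-\Phi(q/\theta).
\]
The function $g$ is continuous and nondecreasing. If $p\ge2/3$, then $g\le0$. So let $s:=p-q<1/3$, and put $m:=1-9s^2$ and $D:=Q(p)$. We have
\[
g(1)=\int_p^{2/3}\big(\phi(w)-\phi(1-w)\big)\,dw=\frac C2\Big(\frac1D-\frac1{Q(2/3)}\Big)\le\frac{Cm}{2D}.
\]

Suppose that $g(\theta)>0$, and put $r:=1/\theta$. Then $1/3<q\le rq\le rp<2/3$. The function $(3w-1)/w^2$ increases on $[1/3,2/3]$, so $rp(3rp-1)\ge r^3p(3p-1)$, and similarly for $q$. Since $(3p-1)(3q-1)=m/4$, the AM--GM inequality gives
\[
g'(\theta)=r^2\big(p\phi(rp)+q\phi(rq)\big)
\ge Cr^5\Big(\frac{p^2(3p-1)}{Q(rp)^2}+\frac{q^2(3q-1)}{Q(rq)^2}\Big)
\ge\frac{Cr^5pq\sqrt m}{Q(rp)Q(rq)} .
\]
By~\eqref{eq:Q} and AM--GM, $4pq\,Q(rp)Q(rq)\le(D+(r-1)^2)^2$. Also $(4pq)^2=(1-s^2)^2\ge\sqrt m$. Hence
\[
g'(\theta)\ge\frac{Cm\,r^5}{4\,(D+(r-1)^2)^2}.
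\]
If moreover $1-\theta\le2D$, then $r-1\le2rD$, and so
\[
\big(D+(r-1)^2\big)^2\le D^2\big(1+2r(r-1)\big)^2\le D^2r^5 .
\]
The last inequality follows by comparing coefficients of the powers of $r-1$. Thus $g'(\theta)\ge Cm/(4D^2)$ for these $\theta$. Together with the bound on $g(1)$ and the monotonicity of $g$, this gives
\[
g(\theta)^+\le\frac{Cm}{2D}\Big(1-\frac{1-\theta}{2D}\Big)^+\qquad\text{for all }\theta\in(0,1].
\]
The integral of the right side is at most $Cm/2\le C/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:asym}]
Substituting $s=2w-1$ and dropping the odd part of the integrand, we get
\[
\frac1C=\frac18\int_{-1/3}^{1/3}\frac{1+3s^2}{(s^2+a^2)^2}\,ds
\le\frac18\int_{-\infty}^{\infty}\frac{1+3s^2}{(s^2+a^2)^2}\,ds=\frac{\pi(1+3a^2)}{16a^3}.
\]
We have $\int_0^1\Phi(v)v^{-2}dv=\int\phi(w)(1/w-1)\,dw$. Therefore
\[
1-b=\int\phi(w)\Big(2-\frac1w\Big)dw-\frac{Cn}2
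=\frac{3C}2\int_0^{1/3}\frac{s^2\,ds}{(s^2+a^2)^2}-\frac{Cn}2 .
\]
The last integral is at least $\pi/(4a)-3$, because the integral over $[0,\infty)$ equals $\pi/(4a)$ and the integrand is at most $s^{-2}$. Since $n+9=\pi/(2a)$, we obtain $1-b\ge C\pi/(8a)\ge2a^2/(1+3a^2)$. By Lemma~\ref{lem:main},
\[
c_d\ge\frac{1+3a^2}{2+4a^2}=\frac12+\frac{\pi^2}{8(d+8)^2+4\pi^2}\ge\frac12+\frac{\pi^2}{8(d+9)^2}.\qedhere
\]
\end{proof}

\subsection{A Bound on All Certificates}

Now choose $a>0$ so that $\frac1a\arctan\frac1a=n$. For $w\ge0$ define
\[
\tau(w):=\int_0^w\frac{2v\,dv}{Q(v)},\qquad T(w):=\tau^{-1}\big(\tau(w)+1\big).
\]
The function $\tau$ is increasing and unbounded, so $T$ is well defined. By the symmetry of $Q$ we have $\tau(1)=\int_0^1dv/Q(v)=n$. Under the substitution $v=1/z$, the measure $d\tau(v)$ becomes $2\,dz/P(z)$, where
\[
P(z):=Kz^3-4z^2+4z=z\big((2-z)^2+a^2z^2\big).
\]

\begin{lemma}\label{lem:T}
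Let $1/2\le p<1$, $q=1-p$ and $r=T(p)/p$. Then
\[
\text{(i)}\quad 1-1/r\le2Q(p)/K,\qquad\qquad\text{(ii)}\quad rq\le T(q).
\]
\end{lemma}

\begin{proof}
Write $D=Q(p)$. For (i), we may assume that $t:=1-2D/K$ is positive. The interval $[t/p,1/p]$ has half-length $\ell=D/(Kp)$ and midpoint $z_0=4q/K$. The average of the cubic $P$ over this interval is
\[
P(z_0)+\frac{\ell^2}6P''(z_0)=4\ell\Big(\frac{4pq}K+\frac{3q-1}{3p}\cdot\frac DK\Big)\le4\ell .
\]
By Jensen's inequality, $\tau(p/t)-\tau(p)=\int_{t/p}^{1/p}2\,dz/P(z)\ge1$. So $T(p)\le p/t$, which is (i).

For (ii), regard $F:=\tau(rq)-\tau(q)$ as a function of $p$. We need $F\le1$, and $F=1$ at $p=1/2$. From $T'(p)=Q(rp)/(rD)$ and $rq=T(p)q/p$ we get
\[
F'=\frac{2rq}{Q(rq)}\Big(\frac{qQ(rp)}{prD}-\frac rp\Big)+\frac{2q}D
=\frac{2q}{pD\,Q(rq)}\Big[qQ(rp)+pQ(rq)-r^2D\Big].
\]
By~\eqref{eq:Q}, the bracket equals $(r-1)\big(K(r-1)-2rD\big)$. This is nonpositive by (i).
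\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:asym}]
The bound is trivial for $d=2$, so let $n\ge2$. Take any certificate of value $b$. Put $V(w):=U_{\lfloor\tau(w)\rfloor}(w)$ for $0<w<1$, and $V(w):=b$ for $w\ge1$. Then $V$ is nondecreasing and $0\le V\le b$.

For $p\in[1/2,1)$, apply~\eqref{eq:U} with $j=\lfloor\tau(p)\rfloor$, $k=\lfloor\tau(q)\rfloor$ and $t=p/\min\{T(p),1\}$. We have $p/t\le T(p)$, and $q/t\le T(q)$ by Lemma~\ref{lem:T}(ii). With $Z(w):=(1/w-1)^+$, we also have $1-t=p\,[Z(p)-Z(T(p))]$. Thus
\[
p\big[Z(p)-Z(T(p))\big]\le p\big[V(T(p))-V(p)\big]+q\big[V(T(q))-V(q)\big].
\]
Multiply by $2/Q(p)=2/Q(q)$ and integrate over $p\in[1/2,1)$. This gives
\[
\int_{1/2}^1\big[Z(T(w))-Z(w)\big]\,d\tau(w)+\int_0^1\big[V(T(w))-V(w)\big]\,d\tau(w)\ge0 .
\]
In the variable $\tau$, the map $T$ is a shift by one, so both integrals telescope. The second equals $\int_n^{n+1}V\circ\tau^{-1}-\int_0^1V\circ\tau^{-1}$, which is at most $b$. The first equals $-\int_0^1(z(\sigma)-1)^+d\sigma$, where $z(\sigma):=1/\tau^{-1}(\tau(1/2)+\sigma)$. Hence
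\[
b\ge\int_0^1\big(z(\sigma)-1\big)\,d\sigma .
\]

We have $z(0)=2$ and $z'=-P(z)/2$. Lemma~\ref{lem:T}(i) with $p=1/2$ gives $z(1)\ge2-4a^2$. So for $\sigma\in[0,1]$ the number $\xi:=2-z(\sigma)$ lies in $[0,4a^2]$, and
\[
P(z)\le z\,(4a^2\xi+a^2z^2)=a^2(2-\xi)(4+\xi^2)\le8a^2 .
\]
It follows that $z(\sigma)\ge2-4a^2\sigma$, and so $b\ge1-2a^2$.

Finally, $a\le\pi/(2n)<0.8$. On $(0,0.8]$ we have $\arctan(1/a)\le\frac\pi2\sqrt{1-a^2}$, since the left side is convex, the right side is concave, and the inequality holds at both ends. As $\arctan(1/a)=an$, Theorem~\ref{thm:exact} gives
\[
c_d\le\frac1{2-2a^2}=\frac12+\frac{a^2}{2(1-a^2)}\le\frac12+\frac{\pi^2}{8n^2}.\qedhere
\]
\end{proof}

\section{Maximum Degrees Three and Four}

\subsection{Algorithms for Edge Arrivals}

We apply Lemma~\ref{lem:states} with $S_0=\{O\}$, where $O=(0,0)$, and obtain $S_k$ by adding a few points to $S_{k-1}$. In both examples below, $X_k$ vanishes up to the first added point, interpolates the added points linearly, and then continues with slope $1$. Since $X_k$ is nonincreasing in $k$, it suffices to check~\eqref{eq:check} for each point at the index where it is added.

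For $d=3$, let $b=(5-\sqrt5)/4$. Add $(b-\frac12,0)$ and $(1,\frac12)$ to get $S_1$, and add $(b,0)$ to get $S_2$. There are five pairs with $\delta>0$, and the left sides of~\eqref{eq:check} are
\[
1,\qquad 1,\qquad 1,\qquad \tfrac32-b,\qquad\text{and}\qquad\frac{1-b}{3-2b}+\frac32-b=1 .
\]
This recovers the guarantee $4/(9-\sqrt5)$ of~\cite{PS}.

For $d=4$, let $b=4/5$ and add the following points.
\begin{align*}
S_1:&\quad A_1=(0.09,\,0),\quad A_2=(0.5,\,0.2),\quad A_3=(1,\,0.475),\\
S_2:&\quad B_1=(0.19,\,0),\quad B_2=(0.79,\,0.3),\quad B_3=(1.1,\,0.5),\quad B_4=(1.71,\,0.91),\\
S_3:&\quad (0.8,\,0).
\end{align*}
The table lists the left side of~\eqref{eq:check}, rounded up. A dash means $\delta\le0$, which also holds for all pairs from $\{B_3,B_4\}$.
\[
\begin{array}{c|cccccccc}
 & O & A_1 & A_2 & A_3 & B_1 & B_2 & B_3 & B_4\\\hline
O   & 0.95 & 0.9686 & 0.9995 & 0.9995 & 0.865 & 1 & 1 & 1\\
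A_1 & & 0.9871 & 0.9990 & 0.9982 & 0.8836 & 0.99 & 1 & 1\\
A_2 & & & 1 & 0.9739 & 0.8245 & 0.9255 & 0.9065 & -\\
A_3 & & & & 0.9355 & 0.7857 & 0.7991 & 0.7767 & -\\
B_1 & & & & & 0.78 & 0.78 & 0.8 & 1\\
B_2 & & & & & & 0.78 & 0.69 & -
\end{array}
\]
All entries are at most $1$, so $c_4\ge5/9$.

\subsection{Upper Bound for Maximum Degree Four}

Take a certificate of value $b$ for $d=4$, and put $h:=H_1(1/2)$. Let $\gamma\in[0,1]$. We use~\eqref{eq:C3} with $(j,k,w,w')$ equal to $(1,1,\frac1{1+\gamma},\frac1{1+\gamma})$ and to $(2,0,1,\gamma)$. Together with (C1), this gives
\begin{equation}\label{eq:four}
2h+\frac{1-\gamma}2\ \le\ (1+\gamma)H_2\Big(\frac1{1+\gamma}\Big)\ \le\ b+H_1(\gamma)-\gamma .
\end{equation}
For $\gamma=1/2$ we get $h\le b-3/4$ and $3H_2(2/3)\le2b+2h-1$.

Let $\alpha:=(\sqrt7-1)/3$ and $\sigma:=3\alpha-1=\sqrt7-2$. Then $\frac23/(\frac23+\alpha)=\alpha$ and $\sigma(1+\alpha)=1$. Inequality~\eqref{eq:C3} with $(j,k,w,w')=(1,0,\frac23,\alpha)$ gives
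\[
\sigma H_1(\alpha)+\sigma\le3H_2(2/3)\le2b+2h-1 .
\]
By~\eqref{eq:four} with $\gamma=\alpha$, we have $\sigma H_1(\alpha)\ge2\sigma h+\frac12-\sigma b$. Therefore
\[
\tfrac32+\sigma\le(2+\sigma)b+2(1-\sigma)h\le(4-\sigma)b-\tfrac32(1-\sigma).
\]
So $b\ge(8-\sqrt7)/(12-2\sqrt7)>0.7981$, and $c_4<0.5562$ by Theorem~\ref{thm:exact}.

\subsection{Algorithm for Vertex Arrivals}

We complete the proof of Theorem~\ref{thm:four} with a variant of the algorithm of Wang and Wong~\cite{WW}. Let $b:=26/33$. For $x\in[0,1]$ define
\[
G_0:=0,\quad G_1(x):=\min\{\tfrac16+\tfrac56x,\ \tfrac6{11}\},\quad
G_2(x):=\min\{\tfrac13+\tfrac6{11}x,\ b\},\quad G_3:=b,\quad G_4(x):=1+b-x .
\]
We have $G_0\le\dots\le G_4$. As before, $L_u$ is $1+b$ times the sum of the values at $u$, and isolated vertices have $x_u=0$. We maintain (P1), (P2), $x_u\le1$, and
\begin{equation}\label{eq:inv}
L_u-x_u\le G_{\deg(u)}(x_u).
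\end{equation}
These imply (P4), and so they give the guarantee $1/(1+b)=33/59$.

Suppose that $v$ arrives with neighbors $u_1,\dots,u_\ell$, where $\ell\ge1$, and that $u_i$ had degree $k_i\le3$. Choose the largest $\theta\in[0,1]$ such that
\[
A:=\sum_i a_i\le G_\ell(1-\theta),\qquad\text{where }a_i:=(\theta-x_{u_i})^+ .
\]
Put $\eta:=1-\theta$. Set $x_v:=\eta$, increase each $x_{u_i}$ by $a_i$, and give the edge $u_iv$ the value $(a_i+g_i)/(1+b)$, where $g_i\ge0$ and $\sum_ig_i=\eta$. This preserves (P1) and (P2), and~\eqref{eq:inv} holds at $v$.

Call $i$ \emph{active} if $a_i>0$. The neighbors satisfy~\eqref{eq:inv} if $g_i=0$ for inactive $i$ and
\[
g_i\le\Gamma_i:=G_{k_i+1}(\theta)-G_{k_i}(\theta-a_i)
\]
for active $i$. Note that $\Gamma_i\ge0$. So it suffices to prove $\sum\Gamma_i\ge\eta$, where from now on $i$ ranges over the active indices. Let $m$ be their number. We may assume $\eta>0$. Then $A=G_\ell(\eta)\ge G_m(\eta)$ by the maximality of $\theta$, and $m\ge1$.

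If some $k_i=3$, then $\Gamma_i=\eta$. If some $k_i=0$ and $\eta\le6/11$, then $\Gamma_i=6/11\ge\eta$. Assume that neither happens. For $k_i=2$ we have
\begin{equation}\label{eq:two}
\Gamma_i\ge\tfrac6{11}\big(\eta-\tfrac16+a_i\big).
\end{equation}

\emph{Case 1: $\eta\le1/6$.} If some $k_i=1$, then $\Gamma_i\ge b-6/11>\eta$. Otherwise all $k_i$ equal $2$, and $\sum\Gamma_i\ge\frac6{11}\big(m(\eta-\frac16)+G_m(\eta)\big)$. This equals $\eta$ for $m=1$. It is at least $\eta$ for $m\ge2$, since then $G_m\ge m/6$.

\emph{Case 2: $1/6<\eta\le5/11$ and some $k_i=2$.} Every $i$ with $k_i=1$ has $\Gamma_i\ge\frac6{11}a_i$, because $G_2(\theta)=\frac13+\frac6{11}\theta$ and $G_1\le G_2$. By~\eqref{eq:two}, $\sum\Gamma_i\ge\frac6{11}\big(\eta-\frac16+G_1(\eta)\big)=\eta$.

\emph{Case 3: neither of the above.} Put $\zeta:=\frac{19}{66}(\eta-\frac5{11})$. We claim that $\Gamma_i\ge\zeta+\frac56a_i$ for all $i$.
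\begin{itemize}
\item If $k_i=0$, then $a_i=\theta<5/11$ and $\Gamma_i-\frac56a_i=\frac16\ge\zeta$.
\item If $k_i=1$, then $\Gamma_i-\frac56a_i\ge\frac16-\frac{19}{66}\theta\ge\zeta$.
\item If $k_i=2$, then $\eta>5/11$. By~\eqref{eq:two} and $a_i\le\theta$, we get $\Gamma_i-\frac56a_i\ge\frac56(\eta-\frac5{11})\ge\zeta$.
\end{itemize}
It remains to show that $f:=m\zeta+\frac56G_m(\eta)-\eta$ is nonnegative. We use $G_m(\eta)\le A\le m(1-\eta)$. For $m=1$ this forces $\eta\le5/11$, and then $f=\frac7{396}(\frac5{11}-\eta)\ge0$. For $m=2$ it forces $\eta\le5/6$, and then $f=\frac\eta{33}+\frac5{18}-\frac{95}{363}>0$. For $m\in\{3,4\}$ we have $f\ge m\zeta+\frac56b-\eta$, which is affine in $\eta$ and positive at $\eta=0$ and at $\eta=1$. This proves Theorem~\ref{thm:four}. \qed

\section{Open Questions}

Theorem~\ref{thm:exact} identifies $c_d$ for every $d$, but we know its exact numerical value only for $d\le3$. Is there a closed form for $c_4$? What is the coefficient of $d^{-3}$ in the expansion of $c_d$, if it exists?

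For randomized integral algorithms, Theorem~\ref{thm:asym} shows that the advantage over $1/2$ is $O(1/d^2)$. The fractional optimum cannot always be matched, as~\cite{PS} shows for $d=3$. Can an integral algorithm achieve an advantage of $\Omega(1/d^2)$, or at least one that is inverse polynomial in $d$?

\begin{thebibliography}{GKMSW19}

\bibitem[AJX26]{AJX} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints; II: Greedy is optimal. arXiv:2607.14644 and arXiv:2607.14656, 2026.

\bibitem[BGPZ26]{BGPZ} B.~Bosek, G.~Gutowski, P.~Putra, and A.~Zych-Pawlewicz. Tight competitive bounds for online matching on forests. arXiv:2611.12210, 2026.

\bibitem[BST19]{BST} N.~Buchbinder, D.~Segev, and Y.~Tkach. Online algorithms for maximum cardinality matching with edge arrivals. \emph{Algorithmica}, 81, 2019. Preliminary version in ESA 2017.

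\bibitem[GKMSW19]{GKMSW} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc. Online matching with general arrivals. In \emph{FOCS}, 2019. arXiv:1904.08255.

\bibitem[PS26]{PS} K.~Pashkovich and T.~Snow. Online algorithm for fractional matchings with edge arrivals in graphs of maximum degree three. arXiv:2602.07355, 2026.

\bibitem[Tan26]{Tang} Z.~G.~Tang. Optimal competitive ratio of two-sided online bipartite matching. arXiv:2602.18049, 2026.

\bibitem[TZ26]{TZ} Z.~G.~Tang and Y.~Zhang. A tight bound on online vertex cover under edge arrivals. arXiv:2608.04994, 2026.

\bibitem[Waj26]{Wajc} D.~Wajc. Asymptotically tight fractional online matching under edge arrivals. arXiv:2608.23350, 2026.

\bibitem[WW15]{WW} Y.~Wang and S.~C.-W.~Wong. Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm. In \emph{ICALP}, 2015. See also arXiv:1305.1694.

\end{thebibliography}

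\end{document}
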